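\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\QB}{\mathrm{QB}}
\newcommand{\QLS}{\mathrm{QLS}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\gch}{gch}
\newcommand{\mcr}[1]{\lfloor #1 \rfloor}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\Mac}[1]{E_{#1}(x\,;\,q,\,0)}
\newcommand{\ha}[1]{\widehat{#1}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

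\begin{document}

\title[Quantum LS paths and Macdonald polynomials at $t=0$]
{Quantum Lakshmibai--Seshadri paths and \\
 nonsymmetric Macdonald polynomials at $t=0$: \\
 A proof without alcove walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lenart, Naito, Sagaki, Schilling, and
Shimozono that, in every untwisted affine type, the nonsymmetric Macdonald
polynomial $\Mac{w\lambda}$ is the graded character of the quantum
Lakshmibai--Seshadri paths of shape $\lambda$ with initial direction at most $w$.
We show directly that the generating functions of paths with a fixed initial
direction satisfy a Demazure recursion at every affine node. It follows that one
of them is an eigenfunction of a single Cherednik operator at $t=0$, with a
simple eigenvalue. Alcove walks, reflection orders, and crystals are not used.
\end{abstract}

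\maketitle

\section{Introduction.}
\label{sec:intro}

Lenart, Naito, Sagaki, Schilling, and Shimozono showed in \cite{LNSSS2} that a
symmetric Macdonald polynomial of untwisted affine type becomes, at $t=0$, a
generating function for quantum Lakshmibai--Seshadri (QLS) paths. In
\cite{LNSSS3} they extended this to all nonsymmetric Macdonald polynomials.
Here we give a short and direct proof of the extended theorem.

To state it, let $\Fg$ be a complex simple Lie algebra of finite dimension, with
Weyl group $W$. Fix a dominant integral weight $\lambda$, with stabilizer
$W_{J}$, and let $W^{J}$ be the set of shortest representatives for $W/W_{J}$.
Each element $\eta$ of the set $\QLS(\lambda)$ of QLS paths of shape $\lambda$
has a weight $\wt(\eta)$, a degree $\Deg(\eta)$, and an initial direction
$\iota(\eta) \in W^{J}$; see \S\ref{subsec:QLS}. With $\le$ the Bruhat order, put
\begin{equation*}
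\QLS_{w}(\lambda):=\bigl\{\eta \in \QLS(\lambda) \mid \iota(\eta) \le w\bigr\},
\qquad
\gch \QLS_{w}(\lambda):=\sum_{\eta \in \QLS_{w}(\lambda)} q^{-\Deg(\eta)}e^{\wt(\eta)}.
\end{equation*}

\begin{thm}[{\cite[Theorem~1.1]{LNSSS3}}] \label{thm:main}
For every dominant integral weight $\lambda$ and every $w \in W^{J}$,
\begin{equation*}
\gch \QLS_{w}(\lambda)=\Mac{w\lambda}.
\end{equation*}
\end{thm}

The longest element of $W^{J}$ gives the symmetric formula of \cite{LNSSS2},
which we therefore reprove along the way. In \cite[\S3]{LNSSS3} the left-hand
side is also identified with the graded character of a Demazure-type module.
That identification is independent of Theorem~\ref{thm:main}, and we do not
revisit it.

The proof in \cite{LNSSS3} starts from the Ram--Yip formula \cite{RY}, as
specialized to $t=0$ by Orr and Shimozono \cite{OS}. It changes the reduced word
in that formula by means of reflection orders and the shellability of the
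quantum Bruhat graph. It then applies the weight- and degree-preserving
bijection of \cite{LNSSS2} from the quantum alcove model to $\QLS(\lambda)$. The
later path formulas at $t=\infty$ \cite{NNS} and for general $t$ \cite{LNNS} are
also obtained by translating alcove walks. Our proof needs none of these steps.
Apart from textbook facts on Weyl groups, it quotes three standard properties of
the polynomials $E_{\mu}$ (\S\ref{subsec:Mac}), and Postnikov's lemma
(Lemma~\ref{lem:Post}), on which the definition of $\Deg$ already rests.

The argument runs as follows. For $x \in W^{J}$ and $m \in \BZ$, set
\begin{equation} \label{eq:A}
A(x\lambda+m\delta):=q^{m}
\sum_{\eta \in \QLS(\lambda),\ \iota(\eta)=x} q^{-\Deg(\eta)}e^{\wt(\eta)},
\end{equation}
where $\delta$ is the null root. In \S\ref{subsec:lift} we derive a lifting
property of the quantum Bruhat graph. In \S\ref{subsec:rec} we use it, building
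paths one time step at a time, to show that the Demazure operators $D_{i}$
satisfy
\begin{equation} \label{eq:intro}
(D_{i}-1)A(\mu)=A(r_{i}\mu) \qquad \text{if $\pair{\alpha_{i}^{\vee}}{\mu}>0$},
\end{equation}
for every affine node $i$, including $i=0$. In \S\ref{subsec:prf} we apply
\eqref{eq:intro} along a reduced word for a translation parallel to $\lambda$.
The resulting product of the operators $D_{i}-1$ is a Cherednik operator at
$t=0$, and it multiplies $A(\lambda)$ by a power of $q$. By the Cauchy--Schwarz
inequality this eigenvalue is simple on the relevant space, so
$A(\lambda)=\Mac{\lambda}$. Induction on $w$ finishes the proof.

Several of these ideas come from earlier work. The final induction is the one
proposed in \cite[Appendix~A]{LNSSS3}, where it is carried out with crystals and
its base case $w=e$ is left to the bijective proof. The degeneration of
intertwiners to Demazure operators goes back to Sanderson \cite{S} and Ion
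\cite{I}. Recognizing a Macdonald polynomial from exchange relations is a
familiar method in type $A$ \cite{KT,CGW,CMW,BW}. Kato \cite{K} obtained
difference equations for level-zero Demazure characters from the Demazure
operators of translations. Lemmas~\ref{lem:edge} and \ref{lem:order} are
versions of the diamond lemmas of \cite{LNSSS1,LNSSS4} and of
\cite[Lemma~4.1]{L2}, and Proposition~\ref{prop:rec} is a level-zero counterpart
of the recursion that Littelmann \cite[\S5]{L1} derives from root operators; we
prove all three here. What we add is the direct proof of that recursion, and its
use at the node $0$ to settle the case $w=e$.

\section{Proof of Theorem~\ref{thm:main}.}
\label{sec:proof}

\subsection{Setting.}
\label{subsec:setting}

We write $X$, $Q$, and $Q^{\vee}$ for the weight, root, and coroot lattices of
$\Fg$, and $\Phi=\Phi^{+} \sqcup \Phi^{-}$ for its root system, with simple
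roots $\alpha_{i}$, $i \in I$, and highest root $\theta$. Let
$J=\{i \in I \mid \pair{\alpha_{i}^{\vee}}{\lambda}=0\}$, let $\Phi_{J}^{+}$
consist of the positive roots orthogonal to $\lambda$, and let $\rho$ and
$\rho_{J}$ be the half-sums of $\Phi^{+}$ and $\Phi_{J}^{+}$. The element of
$W^{J}$ in the coset $wW_{J}$ is denoted by $\mcr{w}$.

The real affine roots are the elements $\beta+k\delta$ of $X \oplus \BZ\delta$
with $\beta \in \Phi$. Such a root is positive if $k>0$, or if $k=0$ and
$\beta \in \Phi^{+}$. Put $\alpha_{0}:=\delta-\theta$ and
$I_{\af}:=I \sqcup \{0\}$. All weights have level zero, so coroots pair
trivially with $\delta$ and we identify $(\beta+k\delta)^{\vee}$ with
$\beta^{\vee}$. The affine Weyl group is generated by $r_{i}:=r_{\alpha_{i}}$,
$i \in I_{\af}$. Its reflections and its translations $t_{\xi}$,
$\xi \in Q^{\vee}$, act by
\begin{equation*}
r_{\gamma}\mu=\mu-\pair{\gamma^{\vee}}{\mu}\gamma, \qquad
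t_{\xi}\mu=\mu-\pair{\xi}{\mu}\delta.
\end{equation*}

Fix a positive integer $N$ divisible by all the nonzero numbers
$\pair{\beta^{\vee}}{\lambda}$, $\beta \in \Phi$. Generating functions will lie
in the group ring of $\frac{1}{N}(X \oplus \BZ\delta)$, in which $q=e^{\delta}$.
On its field of fractions we have the Demazure operators
\begin{equation} \label{eq:D}
D_{i}f:=\frac{e^{\alpha_{i}}f-r_{i}f}{e^{\alpha_{i}}-1}, \qquad i \in I_{\af}.
\end{equation}
For a statement $S$, the symbol $[S]$ is $1$ if $S$ holds and $0$ otherwise.

\subsection{Quantum Lakshmibai--Seshadri paths.}
\label{subsec:QLS}

The definitions in this subsection are those of \cite[\S2.2]{LNSSS3}.

\begin{dfn} \label{dfn:QB}
The parabolic quantum Bruhat graph $\QB(W^{J})$ has vertex set $W^{J}$. For
$x \in W^{J}$ and $\beta \in \Phi^{+} \setminus \Phi_{J}^{+}$, it has an edge
$x \to \mcr{xr_{\beta}}$ with label $\beta$ when
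\begin{equation*}
\ell(\mcr{xr_{\beta}})-\ell(x)=1 \qquad \text{or} \qquad
\ell(\mcr{xr_{\beta}})-\ell(x)=1-2\pair{\beta^{\vee}}{\rho-\rho_{J}}.
\end{equation*}
These are the Bruhat edges and the quantum edges, respectively. We call the
positive integer $\pair{\beta^{\vee}}{\lambda}$ the \emph{size} of the edge. For
$\sigma \in \BQ$, a \emph{$\sigma$-edge} is an edge whose size times $\sigma$ is
an integer, and a \emph{$\sigma$-path} is a directed path, possibly empty, made
of $\sigma$-edges.
\end{dfn}

The \emph{$\lambda$-weight} of a directed path is the total size of its quantum
edges. The $\lambda$-weight of a shortest directed path from $x$ to $y$ is
denoted by $\wt_{\lambda}(x \Rightarrow y)$. It is well defined by Postnikov's
lemma, which we state after pairing with $\lambda$.

\begin{lem}[{\cite[Lemma~1]{P}, \cite[Proposition~8.1]{LNSSS1}}] \label{lem:Post}
A shortest directed path from $x$ to $y$ in $\QB(W^{J})$ has the least
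$\lambda$-weight among all directed paths from $x$ to $y$.
\end{lem}

\begin{dfn} \label{dfn:QLS}
The set $\QLS(\lambda)$ consists of all
$\eta=(x_{1},\dots,x_{p}\,;\,\sigma_{0},\dots,\sigma_{p})$, with
$x_{u} \in W^{J}$ and rational $0=\sigma_{0}<\dots<\sigma_{p}=1$, such that for
$1 \le u<p$ we have $x_{u} \ne x_{u+1}$ and some $\sigma_{u}$-path leads from
$x_{u+1}$ to $x_{u}$. For such $\eta$, put $\iota(\eta):=x_{1}$ and
\begin{equation*}
\wt(\eta):=\sum_{u=1}^{p}(\sigma_{u}-\sigma_{u-1})x_{u}\lambda, \qquad
\Deg(\eta):=-\sum_{u=1}^{p-1}(1-\sigma_{u})\wt_{\lambda}(x_{u+1} \Rightarrow x_{u}).
\end{equation*}
\end{dfn}

Each $\sigma_{u}$ lies in $\frac{1}{N}\BZ$, since for $1 \le u<p$ a
$\sigma_{u}$-edge exists. Also
$\sigma_{u}(x_{u}\lambda-x_{u+1}\lambda) \in Q$, so summation by parts gives
$\wt(\eta) \in X$.

\subsection{Nonsymmetric Macdonald polynomials.}
\label{subsec:Mac}

The Demazure--Lusztig operators
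\begin{equation*}
T_{i}:=t\,r_{i}+\frac{t-1}{1-e^{\alpha_{i}}}(1-r_{i}), \qquad i \in I_{\af},
\end{equation*}
preserve $\BZ[q^{\pm1},t][X]$, and $T_{i}$ becomes $D_{i}-1$ at $t=0$. For
$\mu \in X$, let $v(\mu)$ be the shortest element of $W$ that makes $\mu$
antidominant. We use the following standard properties of
$E_{\mu}=E_{\mu}(x\,;\,q,\,t)$; see \cite[\S\S5.2 and 5.10]{M} or \cite[\S6]{H}.
Our conventions are those of \cite[\S2]{OS} in untwisted type with equal
parameters, as in \cite{LNSSS3}, except that the generators in \cite{OS} are
$t^{-1/2}T_{i}$.

\begin{enumerate}
\item[(E1)] The $E_{\mu}$, $\mu \in X$, form a basis of $\BQ(q,t)[X]$. All
exponents of $E_{\mu}$ lie in the convex hull of $W\mu$, and $e^{\mu}$ has
coefficient $1$.

\item[(E2)] If $\xi \in Q^{\vee}$ is dominant and
$t_{\xi}=r_{i_{l}} \cdots r_{i_{1}}$ is reduced, then
\begin{equation*}
T_{i_{l}} \cdots T_{i_{1}}E_{\mu}=q^{-\pair{\xi}{\mu}}t^{a(\mu)}E_{\mu}, \qquad
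a(\mu):=\pair{\xi}{\rho+v(\mu)^{-1}\rho}
=\sum_{\substack{\beta \in \Phi^{+} \\ \pair{\beta^{\vee}}{\mu} \le 0}}\pair{\xi}{\beta}.
\end{equation*}

\item[(E3)] If $i \in I$ and $\pair{\alpha_{i}^{\vee}}{\mu}>0$, then
\begin{equation*}
E_{r_{i}\mu}=
\Bigl(T_{i}+\frac{1-t}{1-q^{\pair{\alpha_{i}^{\vee}}{\mu}}t^{h}}\Bigr)E_{\mu},
\qquad h:=-\pair{v(\mu)\alpha_{i}^{\vee}}{\rho} \ge 1.
\end{equation*}
\end{enumerate}

\subsection{A lifting property of the quantum Bruhat graph.}
\label{subsec:lift}

We first merge the two kinds of edges into one. For $\beta \in \Phi$, put
$\chi(\beta):=[\beta \in \Phi^{-}]$ and $\ha{\beta}:=\beta+\chi(\beta)\delta$.
Thus $\ha{\beta}$ is the only root in $\beta+\BZ\delta$ for which both
$\ha{\beta}$ and $\delta-\ha{\beta}$ are positive. For $\nu$ in
$\Omega:=W\lambda+\BZ\delta$, put
\begin{equation*}
P(\nu):=\bigl\{\beta \in \Phi \mid \pair{\beta^{\vee}}{\nu}>0\bigr\}, \qquad
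\kappa(\nu):=\sum_{\beta \in P(\nu)}\ha{\beta}.
\end{equation*}
For $\gamma \in P(\nu)$ we have $P(r_{\ha{\gamma}}\nu)=r_{\gamma}P(\nu)$, so
there is an integer $c(\nu,\gamma)$ with
\begin{equation} \label{eq:c}
\kappa(r_{\ha{\gamma}}\nu)-r_{\ha{\gamma}}\kappa(\nu)=c(\nu,\gamma)\delta.
\end{equation}

Let $\nu \in x\lambda+\BZ\delta$ with $x \in W^{J}$. Then
$P(\nu)=x(\Phi^{+} \setminus \Phi_{J}^{+})$ and
$\kappa(\nu)=2x(\rho-\rho_{J})+\ell(x)\delta$. For $\gamma=x\beta \in P(\nu)$,
the coefficient of $\delta$ in \eqref{eq:c} is therefore
\begin{equation*}
c(\nu,\gamma)=\ell(\mcr{xr_{\beta}})-\ell(x)+2\chi(\gamma)\pair{\beta^{\vee}}{\rho-\rho_{J}}.
\end{equation*}
Recall that $\ell(\mcr{xr_{\beta}})>\ell(x)$ exactly when
$\gamma \in \Phi^{+}$, and that $2\pair{\beta^{\vee}}{\rho-\rho_{J}}$ is a
positive integer. Hence $\beta$ labels an edge out of $x$ if and only if
$c(\nu,\gamma)=1$, and that edge is quantum if and only if $\chi(\gamma)=1$.

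Make $\Omega$ a directed graph by drawing an edge
$\nu \xrightarrow{\gamma} r_{\ha{\gamma}}\nu$, of size
$\pair{\gamma^{\vee}}{\nu}$, whenever $\gamma \in P(\nu)$ and
$c(\nu,\gamma)=1$. Write $\nu \preceq_{\sigma} \mu$ if this graph has a
$\sigma$-path from $\nu$ to $\mu$. By the preceding paragraph, for
$x,y \in W^{J}$ and $m,k \in \BZ$,
\begin{equation} \label{eq:cover}
x\lambda+(m+k)\delta \preceq_{\sigma} y\lambda+m\delta
\iff
\text{some $\sigma$-path from $x$ to $y$ has $\lambda$-weight $k$}.
\end{equation}

\begin{lem} \label{lem:pos}
For all $\nu \in \Omega$ and $\gamma \in P(\nu)$, we have $c(\nu,\gamma) \ge 1$.
\end{lem}

\begin{proof}
By \eqref{eq:c}, $c(\nu,\gamma)$ is the sum over $\beta \in P(\nu)$ of
\begin{equation*}
d(\beta):=\chi(r_{\gamma}\beta)-\chi(\beta)+\chi(\gamma)\pair{\gamma^{\vee}}{\beta}.
\end{equation*}
Since $d(r_{\gamma}\beta)=-d(\beta)$, the terms with
$r_{\gamma}\beta \in P(\nu)$ add up to zero. For any remaining $\beta$, we have
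$\beta,\gamma \in P(\nu)$ and
$\beta-\pair{\gamma^{\vee}}{\beta}\gamma \notin P(\nu)$, so
$\pair{\gamma^{\vee}}{\beta} \ge 1$. If $\gamma$ is negative, this gives
$d(\beta) \ge 0$ at once. If $\gamma$ is positive, then $r_{\gamma}\beta$ is
negative whenever $\beta$ is, and again $d(\beta) \ge 0$. Finally, $\gamma$ is
one of the remaining roots, and $d(\gamma)=1$.
\end{proof}

From here to the end of \S\ref{subsec:rec}, fix $i \in I_{\af}$ and abbreviate
\begin{equation*}
\alpha:=\alpha_{i}, \qquad s:=r_{i}, \qquad n(\nu):=\pair{\alpha^{\vee}}{\nu},
\qquad \ve(\nu):=\operatorname{sgn} n(\nu) \in \{-1,0,1\}.
\end{equation*}
Let $\bar{\alpha} \in \Phi$ be $\alpha_{i}$ if $i \ne 0$ and $-\theta$ if $i=0$,
and put $\bar{s}:=r_{\bar{\alpha}}$. In both cases
$\alpha=\bar{\alpha}+\chi(\bar{\alpha})\delta$.

\begin{lem} \label{lem:edge}
{\rm(1)} If $n(\nu)>0$, then $\nu \xrightarrow{\bar{\alpha}} s\nu$ is an edge,
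of size $n(\nu)$.

{\rm(2)} If $\nu \xrightarrow{\gamma} \mu$ is an edge with
$\gamma \ne \bar{\alpha}$, then $\ve(\nu) \le \ve(\mu)$. In case of equality,
there is an edge $s\nu \to s\mu$ of the same size.
\end{lem}

\begin{proof}
The reflection $s$ permutes the positive real roots other than $\alpha$. Hence
$\ha{\bar{s}\beta}=s\ha{\beta}$ for $\beta \ne \pm\bar{\alpha}$. For
$\beta=\pm\bar{\alpha}$ we have instead
$\ha{\bar{s}\beta}=s\ha{\beta} \pm \delta$. Summing over $P(\nu)$ gives
\begin{equation} \label{eq:kappa}
\kappa(s\nu)=s\kappa(\nu)+\ve(\nu)\delta \qquad \text{for all $\nu \in \Omega$},
\end{equation}
which proves (1). In (2), if $\gamma=-\bar{\alpha}$, then $n(\nu)<0<n(\mu)$.
Otherwise the reflection in $\ha{\bar{s}\gamma}=s\ha{\gamma}$ is
$sr_{\ha{\gamma}}s$, which sends $s\nu$ to $s\mu$, and
$\pair{(\bar{s}\gamma)^{\vee}}{s\nu}=\pair{\gamma^{\vee}}{\nu}>0$. By
\eqref{eq:c} and \eqref{eq:kappa},
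\begin{equation*}
c(s\nu,\bar{s}\gamma)=1+\ve(\mu)-\ve(\nu).
\end{equation*}
Both claims now follow, the first by Lemma~\ref{lem:pos}.
\end{proof}

For $\nu \in \Omega$, name the elements of $\{\nu,s\nu\}$ as $\nu\dn$ and
$\nu\up$ so that $n(\nu\dn) \ge 0 \ge n(\nu\up)$. They coincide when $n(\nu)=0$.

\begin{lem} \label{lem:order}
Let $\sigma \in \BQ$ and $\mu,\nu \in \Omega$. The function $\sigma n$ is
constant modulo $\BZ$ along $\sigma$-paths. Moreover:

{\rm(1)} If $\sigma n(\mu) \in \BZ$, then
$\nu\dn \preceq_{\sigma} \mu \iff \nu \preceq_{\sigma} \mu\up$.

{\rm(2)} If $\sigma n(\mu) \notin \BZ$, then
$\bigl(\nu \preceq_{\sigma} \mu \text{ and } n(\nu)>0\bigr) \iff
 \bigl(s\nu \preceq_{\sigma} s\mu \text{ and } n(\mu)>0\bigr)$.
\end{lem}

\begin{proof}
Along an edge, $n$ changes by a multiple of the size. This gives the first
assertion.

(1) We may work inside the $s$-stable set where $\sigma n$ is an integer. There
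$\zeta\dn \preceq_{\sigma} \zeta \preceq_{\sigma} \zeta\up$ for every $\zeta$,
by Lemma~\ref{lem:edge}\,(1). We claim that the maps $\uparrow$ and $\downarrow$
preserve $\preceq_{\sigma}$. Consider a $\sigma$-edge
$\zeta_{1} \to \zeta_{2}$. If its label is $\bar{\alpha}$, both maps identify
its ends. If $\ve(\zeta_{1})=\ve(\zeta_{2})$, each map either fixes both ends or
reflects both, and Lemma~\ref{lem:edge}\,(2) applies. In the remaining case
$\ve(\zeta_{1})<\ve(\zeta_{2})$, so $n(\zeta_{1}) \le 0 \le n(\zeta_{2})$ and
\begin{equation*}
\zeta_{1}\dn \preceq_{\sigma} \zeta_{1}\up=\zeta_{1} \preceq_{\sigma}
\zeta_{2}=\zeta_{2}\dn \preceq_{\sigma} \zeta_{2}\up.
\end{equation*}
This proves the claim. Now $\nu\dn \preceq_{\sigma} \mu$ implies
$\nu \preceq_{\sigma} \nu\up \preceq_{\sigma} \mu\up$, and
$\nu \preceq_{\sigma} \mu\up$ implies
$\nu\dn \preceq_{\sigma} \mu\dn \preceq_{\sigma} \mu$.

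(2) On a $\sigma$-path ending at $\mu$ or $s\mu$, the value of $\sigma n$ is
never an integer. So no label is $\bar{\alpha}$, and $\ve$ weakly increases.
Under the left-hand condition, $\ve=1$ all along a $\sigma$-path from $\nu$ to
$\mu$. Under the right-hand condition, $\ve=-1$ all along a $\sigma$-path from
$s\nu$ to $s\mu$. In either case, Lemma~\ref{lem:edge}\,(2) lets us reflect the
whole path, which gives the other condition.
\end{proof}

The directions that may follow a given one at time $\sigma$ in a QLS path,
together with their contributions to the degree, are recorded by the finite sets
\begin{equation*}
L_{\sigma}(y\lambda+m\delta):=
\bigl\{x\lambda+(m+\wt_{\lambda}(x \Rightarrow y))\delta \mid
\text{$x \in W^{J}$ has a $\sigma$-path to $y$}\bigr\},
\end{equation*}
where $y \in W^{J}$ and $m \in \BZ$. Note that
$\sigma n(\nu) \equiv \sigma n(\mu)$ modulo $\BZ$ for $\nu \in L_{\sigma}(\mu)$.

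\begin{prop} \label{prop:lift}
Let $\sigma \in \BQ$ and $\mu,\nu \in \Omega$.

{\rm(1)} If $\sigma n(\mu) \in \BZ$, then
$\nu\dn \in L_{\sigma}(\mu) \iff \nu \in L_{\sigma}(\mu\up)$.

{\rm(2)} If $\sigma n(\mu) \notin \BZ$, then
$\bigl(\nu \in L_{\sigma}(\mu) \text{ and } n(\nu)>0\bigr) \iff
 \bigl(s\nu \in L_{\sigma}(s\mu) \text{ and } n(\mu)>0\bigr)$.
\end{prop}

\begin{proof}
Put $K_{\sigma}(\nu,\mu):=\{k \in \BZ \mid \nu+k\delta \preceq_{\sigma} \mu\}$.
Every edge is a $1$-edge, so \eqref{eq:cover} and Lemma~\ref{lem:Post} give
\begin{equation*}
\nu \in L_{\sigma}(\mu) \iff
K_{\sigma}(\nu,\mu) \ne \emptyset \ \text{ and } \ \min K_{1}(\nu,\mu)=0.
\end{equation*}
The maps $s$, $\uparrow$, $\downarrow$ commute with adding $\delta$. In case
(1), Lemma~\ref{lem:order}\,(1) therefore gives
$K_{\tau}(\nu\dn,\mu)=K_{\tau}(\nu,\mu\up)$ for both $\tau=\sigma$ and $\tau=1$.
In case (2), either side forces $n(\nu)>0$ and $n(\mu)>0$, by
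Lemma~\ref{lem:order}\,(2). Then $K_{\tau}(\nu,\mu)=K_{\tau}(s\nu,s\mu)$. For
$\tau=\sigma$ this is Lemma~\ref{lem:order}\,(2), and for $\tau=1$ it is
Lemma~\ref{lem:order}\,(1), because $(s\nu)\dn=\nu$ and $\mu\up=s\mu$.
\end{proof}

\subsection{Recursive formula at every affine node.}
\label{subsec:rec}

Define functions $F_{k}$ and $H_{k}$ on $\Omega$, for $k=N,\dots,1$, by
$H_{N}:=1$ and
\begin{equation} \label{eq:FH}
F_{k}(\mu):=e^{\mu/N}H_{k}(\mu) \quad (k \le N), \qquad
H_{k}(\mu):=\sum_{\nu \in L_{k/N}(\mu)}F_{k+1}(\nu) \quad (k<N).
\end{equation}
Then $F_{1}$ is the function $A$ of \eqref{eq:A}. Indeed, $F_{1}(\mu)$ is the
sum of $e^{(\mu_{1}+\dots+\mu_{N})/N}$ over all sequences with $\mu_{1}=\mu$ and
$\mu_{k+1} \in L_{k/N}(\mu_{k})$. Write $\mu_{k}=y_{k}\lambda+m_{k}\delta$, and
let $\eta$ have direction $y_{k} \in W^{J}$ between the times $(k-1)/N$ and
$k/N$, equal neighboring directions being merged. This is a bijection onto the
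QLS paths with initial direction $y_{1}$. Since
$m_{k+1}-m_{k}=\wt_{\lambda}(y_{k+1} \Rightarrow y_{k})$, we have
\begin{equation*}
\frac{\mu_{1}+\dots+\mu_{N}}{N}=\wt(\eta)+\bigl(m_{1}-\Deg(\eta)\bigr)\delta.
\end{equation*}

\begin{prop} \label{prop:rec}
For every $i \in I_{\af}$ and $\mu \in \Omega$,
\begin{equation*}
D_{i}A(\mu)=\sum_{\nu\,:\,\nu\dn=\mu}A(\nu)=
\begin{cases}
A(\mu)+A(r_{i}\mu) & \text{if $n(\mu)>0$}, \\
A(\mu) & \text{if $n(\mu)=0$}, \\
0 & \text{if $n(\mu)<0$}.
\end{cases}
\end{equation*}
\end{prop}

\begin{proof}
We carry one identity backwards from time $1$ to time $0$. For
$\sigma \in \frac{1}{N}\BZ$, let $b_{\sigma}^{+}(\mu)$ and $b_{\sigma}^{-}(\mu)$
be the limits of the fractional part of $\tau n(\mu)$ as $\tau$ tends to
$\sigma$ from above and from below. Say that a function $F$ on $\Omega$
satisfies $C_{\sigma}^{\pm}$ if, for every $\mu$,
\begin{equation} \label{eq:C}
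s\bigl(F(\mu)\bigr)=e^{b_{\sigma}^{\pm}(\mu)\alpha}F(\mu)
+[n(\mu)>0]\,(1-e^{\alpha})F(s\mu).
\end{equation}
If $\sigma n(\mu) \notin \BZ$, the two conditions at $\mu$ are the same. If
$\sigma n(\mu) \in \BZ$, then $b_{\sigma}^{+}(\mu)=[n(\mu)<0]$ and
$b_{\sigma}^{-}(\mu)=[n(\mu)>0]$. By \eqref{eq:D}, the conditions at such a
$\mu$ are equivalent to
\begin{equation} \label{eq:Cint}
C_{\sigma}^{+}:\ \ D_{i}F(\mu)=\sum_{\nu\,:\,\nu\dn=\mu}F(\nu), \qquad\qquad
C_{\sigma}^{-}:\ \ D_{i}F(\mu)=F(\mu\up).
\end{equation}
In particular, $H_{N}=1$ satisfies $C_{1}^{-}$, and the proposition says that
$F_{1}$ satisfies $C_{0}^{+}$. It thus suffices to prove the following two
implications, in which $\sigma=k/N$.

\emph{If $H_{k}$ satisfies $C_{\sigma}^{-}$, then $F_{k}$ satisfies
$C_{\sigma-1/N}^{+}$.}
The integer $n(\mu)$ is zero or divides $N$, so the fractional part of
$\tau n(\mu)$ has no jump for $\sigma-1/N<\tau<\sigma$. Hence
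$b_{\sigma-1/N}^{+}(\mu)=b_{\sigma}^{-}(\mu)-n(\mu)/N$. Multiplying \eqref{eq:C}
for $H_{k}$ by $e^{s\mu/N}=e^{\mu/N}e^{-n(\mu)\alpha/N}$ gives \eqref{eq:C} for
$F_{k}$.

\emph{If $F_{k+1}$ satisfies $C_{\sigma}^{+}$, then $H_{k}$ satisfies
$C_{\sigma}^{-}$.}
Fix $\mu$, and recall that $\sigma n \equiv \sigma n(\mu)$ modulo $\BZ$ on
$L_{\sigma}(\mu)$. If $\sigma n(\mu) \in \BZ$, then \eqref{eq:Cint} and
Proposition~\ref{prop:lift}\,(1) give
\begin{equation*}
D_{i}H_{k}(\mu)=\sum_{\nu\,:\,\nu\dn \in L_{\sigma}(\mu)}F_{k+1}(\nu)=H_{k}(\mu\up).
\end{equation*}
Otherwise, let $b$ be the fractional part of $\sigma n(\mu)$. Summing
\eqref{eq:C} over $L_{\sigma}(\mu)$ gives
\begin{equation*}
s\bigl(H_{k}(\mu)\bigr)=e^{b\alpha}H_{k}(\mu)+
(1-e^{\alpha})\sum_{\nu \in L_{\sigma}(\mu),\ n(\nu)>0}F_{k+1}(s\nu),
\end{equation*}
and the last sum is $[n(\mu)>0]\,H_{k}(s\mu)$ by
Proposition~\ref{prop:lift}\,(2).
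\end{proof}

\subsection{Identification with $\Mac{w\lambda}$.}
\label{subsec:prf}

\begin{prop} \label{prop:dom}
The polynomial $E_{\lambda}$ is regular at $t=0$, and $\Mac{\lambda}=A(\lambda)$.
\end{prop}

\begin{proof}
Define a $W$-invariant inner product and an element of $Q^{\vee}$ by
\begin{equation*}
(\mu,\nu):=\sum_{\beta \in \Phi^{+}}\pair{\beta^{\vee}}{\mu}\pair{\beta^{\vee}}{\nu},
\qquad
\xi:=\sum_{\beta \in \Phi^{+}}\pair{\beta^{\vee}}{\lambda}\beta^{\vee}.
\end{equation*}
Then $\pair{\xi}{\mu}=(\lambda,\mu)$ for $\mu \in X$. So $\pair{\xi}{\gamma}$
and $\pair{\gamma^{\vee}}{\lambda}$ have the same sign for every real root
$\gamma$, and $\xi$ is dominant. Choose a reduced expression
$t_{\xi}=r_{i_{l}} \cdots r_{i_{1}}$, and put $Y:=T_{i_{l}} \cdots T_{i_{1}}$.

For $1 \le k \le l$, the root
$\gamma_{k}:=r_{i_{1}} \cdots r_{i_{k-1}}\alpha_{i_{k}}$ is positive, while
$t_{\xi}\gamma_{k}=\gamma_{k}-\pair{\xi}{\gamma_{k}}\delta$ is negative. Thus
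$\pair{\xi}{\gamma_{k}}>0$, and so
\begin{equation*}
\pair{\alpha_{i_{k}}^{\vee}}{r_{i_{k-1}} \cdots r_{i_{1}}\lambda}
=\pair{\gamma_{k}^{\vee}}{\lambda}>0.
\end{equation*}
Applying Proposition~\ref{prop:rec} $l$ times, we obtain
\begin{equation} \label{eq:eigen}
Y|_{t=0}\,A(\lambda)=(D_{i_{l}}-1) \cdots (D_{i_{1}}-1)A(\lambda)
=A(t_{\xi}\lambda)=q^{-(\lambda,\lambda)}A(\lambda).
\end{equation}

Let $B$ be the finite set of $\mu \in X$ with $(\mu,\mu) \le (\lambda,\lambda)$.
The weight of a QLS path is a convex combination of points of $W\lambda$. It
therefore lies in $B$, and by strict convexity it equals $\lambda$ only for the
path $(e\,;\,0,1)$, of degree $0$. So $A(\lambda)$ has exponents in $B$, and its
coefficient of $e^{\lambda}$ is $1$. By (E1), the $E_{\mu}$ with $\mu \in B$
span the same space as the $e^{\mu}$ with $\mu \in B$. Hence $A(\lambda)$ is a
linear combination of these $E_{\mu}$ over $\BQ(q^{1/N},t)$.

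Let $R \subset \BQ(q^{1/N},t)$ be the local ring of functions regular at $t=0$.
By (E2), $Y$ acts on $E_{\mu}$ by $z_{\mu}:=q^{-(\lambda,\mu)}t^{a(\mu)}$, where
$a(\mu) \ge 0$ and $a(\lambda)=0$. For $\mu \in B \setminus \{\lambda\}$, the
Cauchy--Schwarz inequality gives $(\lambda,\mu)<(\lambda,\lambda)$, so
$z_{\lambda}-z_{\mu}$ is a unit of $R$. The operator
\begin{equation*}
\Pi:=\prod_{\mu \in B \setminus \{\lambda\}}\frac{Y-z_{\mu}}{z_{\lambda}-z_{\mu}}
\end{equation*}
thus preserves $R[X]$. It kills $E_{\mu}$ for $\mu \in B \setminus \{\lambda\}$,
so $\Pi A(\lambda)=uE_{\lambda}$ for a scalar $u$. On the other hand,
$\Pi A(\lambda) \equiv A(\lambda)$ modulo $tR[X]$, by \eqref{eq:eigen}.
Comparing coefficients of $e^{\lambda}$ gives $u \in 1+tR$. Hence
$E_{\lambda} \in R[X]$ and $E_{\lambda} \equiv A(\lambda)$ modulo $tR[X]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
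The directed paths of $\lambda$-weight $0$ are those made of Bruhat edges. By
\eqref{eq:cover} and the chain property of $W^{J}$ \cite[Theorem~2.5.5]{BB}, it
follows that $x \le w$ if and only if $x\lambda \preceq_{1} w\lambda$, for
$x,w \in W^{J}$. Therefore
\begin{equation*}
\gch \QLS_{w}(\lambda)=G(w\lambda), \qquad \text{where} \quad
G(\mu):=\sum_{\nu \in W\lambda,\ \nu \preceq_{1} \mu}A(\nu).
\end{equation*}
We show by induction on $\ell(w)$ that $E_{w\lambda}$ is regular at $t=0$, with
value $G(w\lambda)$. The case $w=e$ is Proposition~\ref{prop:dom}. If $w \ne e$,
choose $i \in I$ with $\pair{\alpha_{i}^{\vee}}{w\lambda}<0$. Then $r_{i}w$ is a
shorter element of $W^{J}$. With respect to this $i$, the weight
$\mu:=r_{i}w\lambda$ has $n(\mu)>0$ and $\mu\up=w\lambda$. Since $r_{i}$
preserves $W\lambda$, Proposition~\ref{prop:rec} and Lemma~\ref{lem:order}\,(1)
give
\begin{equation*}
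D_{i}G(\mu)=\sum_{\nu \in W\lambda,\ \nu\dn \preceq_{1} \mu}A(\nu)=G(w\lambda).
\end{equation*}
The operator in (E3) is regular at $t=0$, where it equals $(D_{i}-1)+1=D_{i}$.
By the induction hypothesis, $E_{w\lambda}$ is then regular at $t=0$, and
\begin{equation*}
\Mac{w\lambda}=D_{i}\Mac{\mu}=D_{i}G(\mu)=\gch \QLS_{w}(\lambda). \qedhere
\end{equation*}
\end{proof}

\begin{rem}
As an illustration, take $\Fg=\mathfrak{sl}_{2}$ and $\lambda=\alpha_{1}$. The
paths with initial direction $e$ are $(e\,;\,0,1)$ and
$(e,r_{1}\,;\,0,\frac{1}{2},1)$, so $A(\lambda)=e^{\lambda}+q$. One finds
\begin{equation*}
(D_{1}-1)(e^{\lambda}+q)=e^{-\lambda}+1=A(-\lambda), \qquad
(D_{0}-1)(e^{-\lambda}+1)=q^{-2}(e^{\lambda}+q).
\end{equation*}
This is the eigenvalue equation for $t_{\alpha_{1}^{\vee}}=r_{0}r_{1}$; applying
it twice gives \eqref{eq:eigen}.
\end{rem}

\end{document}
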